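\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A criterion for decreasing equisingular approximations]
{A criterion for decreasing equisingular approximations with logarithmic poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we determine the plurisubharmonic germs whose complex singularity exponent is strictly increased by every majorant with logarithmic poles: they are the germs whose exponent is computed by no divisorial valuation.
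We then give a divisorial criterion for the existence of decreasing equisingular approximations with logarithmic poles. It holds for all weights on surfaces and for all log canonical weights in any dimension, with arbitrarily small loss of positivity on compact K\"ahler manifolds.
This range is optimal: in every dimension at least three, the criterion fails for some weights with exponent arbitrarily close to one. These weights cannot be approximated even if real exponents are allowed in the poles, whereas on surfaces real exponents always suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a quasi-plurisubharmonic (quasi-psh) function on a complex manifold $M$.
Its multiplier ideal sheaf $\I(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-2\varphi}\in L^1_{\rm loc}$, and its complex singularity exponent at $x$ is $c_x(\varphi)=\sup\{c:\I(c\varphi)_x=\OO_x\}$.
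We call $\varphi$ \emph{log canonical} if $c_x(\varphi)\geq1$ for all $x$.
A function has \emph{logarithmic poles} if it is locally of the form $c\log\sum_{k=1}^N|g_k|^2+O(1)$, with $c\geq0$ and $g_k$ holomorphic.

We say that $\varphi$ is \emph{approximable} if it is the decreasing limit of quasi-psh functions $\varphi_j$ with logarithmic poles such that $\I(\varphi_j)=\I(\varphi)$.
Decreasing equisingular approximations which are smooth outside analytic sets always exist on compact manifolds \cite{DPS}, and Demailly asked whether every $\varphi$ is approximable (see \cite{D10}).
Guan \cite{G1} showed that the answer is negative. For $\dim M\geq2$ and $z_0\in M$ he constructed a weight $\varphi$ such that
\begin{equation}\label{eq:guan}
c_{z_0}(\varphi)<c_{z_0}(\psi)\quad\text{for every psh }\psi\geq\varphi\text{ near }z_0\text{ with logarithmic poles.}
\end{equation}
This leaves the following

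\begin{Question}\label{q:main}
Which weights satisfy \eqref{eq:guan}? Which weights are approximable?
\end{Question}

Guan \cite{G2} answered the second question for the weights $\log\sum|z_i|^{a_i}$.
An and Seo \cite{AS} characterized the toric weights which are approximable by toric functions.
Kim and Koll\'ar \cite{KK} proved that a log canonical weight has locally the same multiplier ideal as some log canonical divisor, but their construction gives no inequality between the two weights.

Our answers are in terms of divisorial valuations.
A \emph{divisorial valuation $v$ at $x$} is given by a projective modification $\pi:Y\to U$ of a neighborhood of $x$ with $Y$ smooth, a smooth connected hypersurface $E\subset Y$, and a point $y\in E\cap\pi^{-1}(x)$.
We denote by $v(\varphi)$ the generic Lelong number of $\varphi\circ\pi$ along the germ $(E,y)$. We put $v(f)=v(\log|f|)$ and $A(v)=1+\operatorname{ord}_E(\operatorname{Jac}\pi)$.

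In this article, we first answer the question on \eqref{eq:guan} completely.

\begin{Theorem}\label{thm:exponent}
Let $\varphi$ be a psh function near $z_0$, in any dimension, with $c_{z_0}(\varphi)<\infty$.
Then \eqref{eq:guan} holds if and only if
$$A(v)>c_{z_0}(\varphi)\,v(\varphi)$$
for every divisorial valuation $v$ at $z_0$.
\end{Theorem}

\begin{Remark}
For $\varphi=\log\max_i|z_i|^{a_i}$ with all $a_i>0$ we have $c_o(\varphi)=\sum1/a_i$ and $A(v)\geq\sum v(z_i)\geq c_o(\varphi)v(\varphi)$.
Equality forces the numbers $a_iv(z_i)$ to be equal and positive.
Hence \eqref{eq:guan} holds when some ratio $a_i/a_j$ is irrational, which recovers the example of \cite{G1}.
\end{Remark}

For the second question, consider the condition
\begin{equation}\tag{D}\label{D}
\I(\varphi)_x=\{f\in\OO_x:\ v(f)+A(v)>v(\varphi)\text{ for all divisorial }v\text{ at }x\}.
\end{equation}
By \cite{BFJ,GZ}, $f\in\I(\varphi)_x$ is always equivalent to the inequalities $v(f)+A(v)\geq(1+\varepsilon)v(\varphi)$, with $\varepsilon>0$ independent of $v$.
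Condition \eqref{D} says that no uniform margin is needed.

\begin{Theorem}\label{thm:main}
Let $\varphi$ be a quasi-psh function on a compact complex manifold $M$. Assume that $\dim M=2$, or that $\varphi$ is log canonical. The following are equivalent:

(1) $\varphi$ is approximable on $M$;

(2) $\varphi$ is approximable near every point of $M$;

(3) condition \eqref{D} holds at every point of $M$.

\noindent If $\varphi$ is log canonical, they are also equivalent to:

(4) at every $x$ with $c_x(\varphi)=1$ there is a divisorial valuation $v$ with $A(v)=v(\varphi)$.

\noindent Suppose that these conditions hold, that $\omega$ is a K\"ahler form on $M$, and that $\theta+dd^c\varphi\geq0$ for a smooth closed real $(1,1)$-form $\theta$.
Then the approximants can be chosen with $\theta+dd^c\varphi_j\geq-\varepsilon_j\omega$, where $\varepsilon_j\to0$.
\end{Theorem}

Thus for log canonical weights, property \eqref{eq:guan} at a point of exponent $1$ is the only obstruction, local or global.
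The same method removes the restriction to toric approximants from the criterion of \cite{AS}.

\begin{Corollary}\label{cor:toric}
A toric psh function is approximable near $o\in\CC^n$ if and only if it satisfies \eqref{D} at all points near $o$. In that case the approximants can be chosen psh and toric.
\end{Corollary}

Condition \eqref{D} is necessary for every weight, and one would like it to be sufficient for every weight. The next theorem shows that this is false, and that neither the bound on the dimension nor the bound on the exponent in Theorem \ref{thm:main} can be relaxed.
We say that $\psi$ has \emph{real logarithmic poles} if locally
\begin{equation}\label{eq:real}
\psi=\max_{1\leq k\leq K}\sum_{j=1}^Jc_{kj}\log|g_j|+O(1),\qquad c_{kj}\in\mathbb{R}_{\geq0},
\end{equation}
with $g_j$ holomorphic. This class contains the functions with logarithmic poles, and also the weights of \cite{G1,G2} themselves.

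\begin{Theorem}\label{thm:counter}
Let $M$ be any complex manifold with $\dim M\geq3$, let $z_0\in M$ and $\varepsilon>0$.
There is a quasi-psh function $\varphi$ on $M$, locally bounded outside $z_0$, with $c_{z_0}(\varphi)>1-\varepsilon$ and satisfying \eqref{D} everywhere, such that
$$\I(\psi)_{z_0}\neq\I(\varphi)_{z_0}$$
for every quasi-psh function $\psi\geq\varphi$ near $z_0$ with real logarithmic poles.
\end{Theorem}

On surfaces, in contrast, irrational exponents are the only difficulty.

\begin{Theorem}\label{thm:real}
Every quasi-psh function $\varphi$ on a compact complex surface is the decreasing limit of quasi-psh functions $\varphi_j$ with real logarithmic poles and $\I(\varphi_j)=\I(\varphi)$.
\end{Theorem}

For weights in dimension at least three which are neither log canonical nor toric, we do not obtain a complete criterion.

Our main tool is the finite generation theorem of \cite{BCHM}, in the analytic form of \cite{Fu}.
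Finite generation was applied to divisors computing log canonical thresholds by Blum \cite{Bl}, and the minimal model program was applied to psh weights in \cite{KK}.
To control the curvature we adapt an iteration of Popa and Schnell \cite{PS}.
The mechanism behind Theorem \ref{thm:counter}, a nef divisor whose restriction to a curve of arithmetic genus one has degree zero but is not torsion, goes back to Zariski \cite{Z}.

\section{Some Preparations}

In this section $X$ is either a compact complex manifold or a small neighborhood of a point, which we shrink when necessary.

\subsection{Notation and known results}

All modifications are projective. A \emph{divisor over $X$} is a smooth connected hypersurface $E$ in a smooth modification of $X$; we identify it with its strict transforms.
For a function defined on all of $X$, the value of the valuation does not depend on $y\in E$, and we write $v_E$ and $A(E)$.
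For a germ at $x$, a condition on $v_E$ is imposed at all $y\in E$ over $x$.

We write $u\preceq u'$ if $u\leq u'+O(1)$ locally, and call $u$ $\theta$-psh if $\theta+dd^cu\geq0$.
A quasi-psh function has \emph{type $\fa^c$}, where $\fa\subset\OO_X$ is a coherent ideal, if it is locally $\frac c2\log\sum|g_k|^2+O(1)$ with $g_k$ generating $\fa$.
Such functions exist by a partition of unity, and in the local case we take them psh.
We speak of \emph{rational type} if $c\in\QQ_{>0}$. Positive rational combinations of functions of rational type have rational type.

We use the following standard facts (see \cite{D10,BFJ}). Let $u$ be quasi-psh and $v$ a divisorial valuation at $x$. Then
\begin{equation}\label{eq:nec}
f\in\I(u)_x\ \Longrightarrow\ v(f)+A(v)>v(u).
\end{equation}
If $u^{(k)}$ has type $\I(ku)^{1/k}$, then by \eqref{eq:nec} and the Ohsawa--Takegoshi theorem,
\begin{equation}\label{eq:dem}
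u\preceq u^{(k)},\qquad v(u)-A(v)/k\leq v(u^{(k)})\leq v(u).
\end{equation}
Let $\psi$ have logarithmic poles. Then $\psi$ satisfies \eqref{D}, and a finite exponent $c_x(\psi)$ equals $A(v)/v(\psi)$ for some divisorial $v$ at $x$.
By Siu's decomposition, $u\preceq\psi$ holds as soon as $v_E(u)\geq v_E(\psi)$ for the finitely many polar components $E$ on a log resolution of $\psi$.

\begin{Theorem}[{\cite[Theorem 1.18]{Fu}; see also \cite{BCHM,DHP}}]\label{thm:fg}
Let $\pi:Y\to U$ be a projective morphism of complex manifolds, and let $\Delta$ be a $\QQ$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1)$.
Then $\bigoplus_{m\geq0}\pi_*\OO_Y(\lfloor m(K_Y+\Delta)\rfloor)$ is a locally finitely generated $\OO_U$-algebra.
\end{Theorem}

The next lemma is Demailly's gluing construction \cite{D92}. We recall the proof because we need a constant independent of $\theta$.

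\begin{Lemma}\label{lem:glue}
Let $(X,\omega)$ be a compact Hermitian manifold. There is a constant $C_0$ such that, for every smooth closed real $(1,1)$-form $\theta$ and every $\theta$-psh function $u$, there is a $(\theta+C_0\omega)$-psh function of type $\I(u)$.
In particular, $u^{(k)}$ can be chosen $(\theta+C_0\omega/k)$-psh.
\end{Lemma}

\begin{proof}
Fix finitely many relatively compact coordinate balls $U''_\alpha\Subset U'_\alpha\Subset U_\alpha$ such that the $U''_\alpha$ cover $X$. Write $\theta=dd^ch_\alpha$ on $U_\alpha$, and put
$$\|f\|_\alpha^2=\int_{U_\alpha}|f|^2e^{-2(u+h_\alpha)}dV_\omega,\qquad
w_\alpha=\sup_{f\in\OO(U_\alpha),\,\|f\|_\alpha\leq1}\log|f|-h_\alpha .$$
Then $w_\alpha$ is $\theta$-psh of type $\I(u)$ on $U_\alpha$.

Let $x\in U'_\alpha\cap U'_\beta$ and $\|f\|_\alpha\leq1$.
On a ball of fixed radius about $x$, contained in $U_\alpha\cap U_\beta$, write $h_\beta-h_\alpha=\operatorname{Re}g$ with $g$ holomorphic.
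There $|fe^g|^2e^{-2(u+h_\beta)}=|f|^2e^{-2(u+h_\alpha)}$.
Cut off $fe^g$, and solve $\bar\partial$ on $U_\beta$ with the weight $e^{-2(u+h_\beta)}|z-x|^{-2n}$, where $n=\dim X$.
H\"ormander's estimate gives $F\in\OO(U_\beta)$ with $F(x)=f(x)e^{g(x)}$ and $\|F\|_\beta\leq e^{C}$, where $C$ depends only on $\omega$ and the covering.
Hence $w_\alpha\leq w_\beta+C$ on $U'_\alpha\cap U'_\beta$.

Fix smooth functions $\tau_\alpha$ which vanish on $U''_\alpha$ and are less than $-C$ near $\partial U'_\alpha$, and take $C_0$ with $dd^c\tau_\alpha\geq-C_0\omega$.
The function $x\mapsto\max\{w_\alpha(x)+\tau_\alpha(x):U'_\alpha\ni x\}$ has the required properties.
\end{proof}

\subsection{Observations}

\begin{Remark}\label{rem:max}
Suppose that $\varphi\preceq\psi_{j+1}\preceq\psi_j$ for all $j$. After subtracting constants we may assume $\psi_{j+1}\leq\psi_j-1$.
Then $\varphi_j=\max\{\varphi,\psi_j\}$ decreases to $\varphi$, and $\varphi_j=\psi_j+O(1)$.
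Any common lower bound for $dd^c\varphi$ and $dd^c\psi_j$ holds for $dd^c\varphi_j$.
In particular, $\varphi$ is approximable as soon as there is one quasi-psh function $\psi\succeq\varphi$ with logarithmic poles and $\I(\psi)=\I(\varphi)$. The same holds for real logarithmic poles.
\end{Remark}

\begin{Remark}\label{rem:extend}
A psh germ $u\succeq K\log|z|$ at a point $o\in M$ extends to a quasi-psh function on $M$ which is locally bounded outside $o$.
Indeed, for large $C$ the function $\max\{u,(K+1)\log|z|+C\}$ equals $u$ near $o$ and is smooth near a small sphere, where it can be cut off.
\end{Remark}

The following lemma replaces local divisors by finitely many global ones. Part (a) uses the retraction of valuations to a log resolution, as in \cite{JM}.

\begin{Lemma}\label{lem:finite}
Let $\varphi$ be quasi-psh on $X$. For each integer $k\geq1$ fix a log resolution $Y_k\to X$ of $\I(k\varphi)$, and a simple normal crossing divisor $B_k$ containing the exceptional locus and the zeros of $\I(k\varphi)\OO_{Y_k}$.
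Let $\mathcal E$ be the countable set formed by the components of the $B_k$ and the divisors obtained by successively blowing up strata.

(a) If $f\in\OO_x$ and $v(f)+A(v)\leq v(\varphi)$ for some divisorial valuation $v$ at $x$, then the same holds for a valuation at $x$ given by some $E\in\mathcal E$.

(b) If \eqref{D} holds at every point of $X$, there are $E_1,\dots,E_r\in\mathcal E$ with $d_i:=\lfloor v_{E_i}(\varphi)\rfloor\geq A(E_i)$, such that $\I(\psi)=\I(\varphi)$ for every quasi-psh $\psi\succeq\varphi$ with $v_{E_i}(\psi)\geq d_i$ for all $i$.
\end{Lemma}

\begin{proof}
(a) Take $k>A(v)$ and lift $v$ to a valuation at a point $y\in Y_k$.
Let $t_i$ be equations of the components of $B_k$ through $y$, and let $v_i$ be their valuations.
The number $a=A_{Y_k}(v)-\sum v(t_i)$ is a nonnegative integer, and $A(v)=a+\sum v(t_i)A(v_i)$.
If $a=0$, then $v$ is a log canonical place of $(Y_k,B_k)$. It is therefore monomial in the $t_i$, and is given by a member of $\mathcal E$.
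If $a\geq1$, then \eqref{eq:dem} gives
\begin{align*}
\sum v(t_i)\big(v_i(f)+A(v_i)\big)&\leq v(f)+A(v)-1\leq v(\varphi)-1\\
&<v(\varphi^{(k)})=\sum v(t_i)v_i(\varphi^{(k)})\leq\sum v(t_i)v_i(\varphi),
\end{align*}
so one of the $v_i$ works.

(b) Enumerate $\mathcal E=\{E_1,E_2,\dots\}$. Let $\mathcal J_l$ be the coherent ideal defined by $v_{E_i}(f)+A(E_i)>v_{E_i}(\varphi)$ for $i\leq l$, and put $\mathcal F_l=\mathcal J_l/\I(\varphi)$.
By \eqref{D} and (a), $\bigcap_l\mathcal F_{l,x}=0$ for every $x$.

The supports of the $\mathcal F_l$ are decreasing analytic sets, so they stabilize.
Suppose that the stable support has an irreducible component $W$.
The multiplicities of the $\mathcal F_l$ along $W$ are nonincreasing positive integers, so they are constant for $l\geq l_0$.
By additivity, the support of $\mathcal F_{l_0}/\mathcal F_l$ does not contain $W$.
Baire's theorem gives $x\in W$ with $\mathcal F_{l,x}=\mathcal F_{l_0,x}\neq0$ for all $l\geq l_0$, a contradiction.
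Hence $\I(\varphi)=\mathcal J_l$ for some $l$.

Since $v_{E_i}(f)+A(E_i)$ is an integer, we may replace $v_{E_i}(\varphi)$ by $d_i$ in the definition of $\mathcal J_l$, and discard the $E_i$ with $d_i<A(E_i)$.
Now \eqref{eq:nec} gives $\I(\psi)\subset\mathcal J_l=\I(\varphi)\subset\I(\psi)$.
\end{proof}

\subsection{Majorants with prescribed generic Lelong numbers}

\begin{Lemma}\label{lem:key}
Let $\Psi$ have rational type. Let $\pi:Y\to X$ be a log resolution, and $B$ a simple normal crossing divisor containing the exceptional locus and the poles of $\Psi\circ\pi$.
Let $G=\sum_{E\subset B}g_EE$ be a $\QQ$-divisor such that $g_E\geq0$ for nonexceptional $E$, and
\begin{equation}\label{eq:window}
0<g_E+A(E)-v_E(\Psi)\leq1\qquad(E\subset B).
\end{equation}
For $pG$ integral, consider the ideal $\fa_p=\pi_*\OO_Y(-pG)\subset\OO_X$.
There is $p\geq1$ such that a function $\chi$ of type $\fa_p^{1/p}$ has the following properties.

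(a) $v_E(\chi)\geq g_E$ for all $E\subset B$, and $u\preceq\chi$ for every quasi-psh $u$ with $v_E(u)\geq g_E$ for all $E\subset B$.

(b) $v(\chi)+A(v)>v(\Psi)$ for every divisorial valuation $v$.

(c) If $(X,\omega)$ is compact K\"ahler, $\theta$ is closed and $\Psi$ is $\theta$-psh, then $\chi$ can be chosen $(\theta+(C_0+1)\omega)$-psh, with $C_0$ as in Lemma \ref{lem:glue}.
\end{Lemma}

\begin{proof}
Put $N=\sum v_E(\Psi)E$ and $\Gamma=N-K_{Y/X}-G$. By \eqref{eq:window}, the coefficients of $\Gamma$ lie in $[0,1)$.
For sufficiently divisible $q\geq2$, the line bundle $\OO_Y(-qN)$ is generated by finitely many sections over any small open set $U\subset X$.
If $H$ is the divisor of a general linear combination of these, then $B+H$ has simple normal crossings, and
$$K_Y+\Gamma+H/q\sim_\QQ-G\quad\text{over }U.$$
By Theorem \ref{thm:fg}, a Veronese subalgebra of $\bigoplus\fa_p$ is locally finitely generated. By compactness there is $p$ with
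\begin{equation}\label{eq:power}
\fa_{lp}=\fa_p^l\qquad(l\geq1).
\end{equation}

(a) The first assertion is clear. Take an integer $C\geq0$ with $Cg_E\geq A(E)$ whenever $g_E>0$.
By \eqref{eq:nec} and \eqref{eq:power}, $\I((lp+C)u)\subset\fa_p^l$.
Then \eqref{eq:dem} gives $lp\,v(\chi)\leq(lp+C)v(u)$ for all $v$ and $l$.
Hence $v(\chi)\leq v(u)$ for all $v$, and $u\preceq\chi$.

(b) Since $A_Y(v)>v(\Gamma)$ and $A(v)=A_Y(v)+v(K_{Y/X})$, we have
$$v(\chi)\geq v(G)=v(\Psi)-v(K_{Y/X})-v(\Gamma)>v(\Psi)-A(v).$$

(c) We claim that
\begin{equation}\label{eq:fixed}
\fa_p=\I(\Psi+(p-1)\chi).
\end{equation}
If $f\in\fa_p$, then (b) gives $v(f)+A(v)>v(\Psi)+(p-1)v(\chi)$ for all $v$. As the weight has logarithmic poles, $f$ lies in the multiplier ideal.
Conversely, if $f$ lies in the multiplier ideal, then \eqref{eq:nec} and \eqref{eq:window} give
$$v_E(f)>v_E(\Psi)-A(E)+(p-1)g_E\geq pg_E-1.$$
Since $pg_E$ is an integer, $f\in\fa_p$.

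Now $\chi$ is $(\theta+t\omega)$-psh for some $t$. Then $\Psi+(p-1)\chi$ is psh with respect to the closed form $p\theta+(p-1)t\omega$.
By Lemma \ref{lem:glue} and \eqref{eq:fixed}, there is a $(\theta+t'\omega)$-psh function of type $\fa_p^{1/p}$, where $t'=((p-1)t+C_0)/p$.
The iterates of $t\mapsto t'$ converge to $C_0$, so finitely many steps prove (c).
\end{proof}

\begin{Proposition}\label{prop:contact}
Let $E_1,\dots,E_r$ be distinct divisors over $X$, and let $d_i\in\QQ_{\geq0}$. Assume that there is a quasi-psh function $\rho$ with
$$\I(\rho)=\OO_X,\qquad v_{E_i}(\rho)>A(E_i)-1\quad(1\leq i\leq r).$$

(1) There is $p\geq1$ with the following property. Let $\fa$ be the ideal defined by $v_{E_i}(f)\geq pd_i$ for all $i$, and let $\psi$ have type $\fa^{1/p}$. Then $u\preceq\psi$ for every quasi-psh $u$ with $v_{E_i}(u)\geq d_i$ for all $i$.

(2) Let $(X,\omega)$ be compact K\"ahler, $\theta$ closed, and $\varphi$ a $\theta$-psh function with $v_{E_i}(\varphi)=d_i$.
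Then there are $(\theta+\varepsilon_j\omega)$-psh functions $\psi_j$ of rational type, with $\varepsilon_j\to0$ and $\varphi\preceq\psi_{j+1}\preceq\psi_j\preceq\psi$.
\end{Proposition}

\begin{proof}
Replacing $\rho$ by $\rho^{(k)}$ with $k$ large, we may assume that $\rho$ has rational type.
Put $a_E=A(E)-v_E(\rho)$. Then $a_E>0$ for all $E$, and $a_{E_i}<1$.

Let $m\in\QQ_{>0}$, and let $\tau$ be a function of rational type with
\begin{equation}\label{eq:tau}
0\leq m(d_i-v_{E_i}(\tau))\leq1-a_{E_i}\qquad(1\leq i\leq r).
\end{equation}
Put $\Psi=m\tau+\rho$, and choose $(Y,B)$ as in Lemma \ref{lem:key} with all $E_i\subset B$. Define
$$g_{E_i}=md_i,\qquad g_E=mv_E(\tau)+\min\{0,1-a_E\}\quad\text{for the other }E\subset B.$$
Inequality \eqref{eq:window} holds for $E_i$ by \eqref{eq:tau}. For the other $E$ its middle term is $\min\{a_E,1\}$.
If $E$ is not exceptional, then $a_E\leq1$, so $g_E\geq0$. Thus Lemma \ref{lem:key} provides a function $\chi$.

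(1) Take $\tau=0$ and $m$ small. Then $g_E\leq0$ for $E\notin\{E_1,\dots,E_r\}$, so these $E$ impose no condition. The function $\psi=\chi/m$ works by Lemma \ref{lem:key}(a).

(2) For each integer $m\geq2$ take $\tau=\varphi^{(k)}$ as in Lemma \ref{lem:glue}, with $k\geq m$ so large that \eqref{eq:tau} holds.
Then $\Psi$ is $(m\theta+C\omega)$-psh, with $C$ independent of $m$, and $g_E\leq mv_E(\varphi)$ for all $E\subset B$.
By Lemma \ref{lem:key} and (1), the function $\chi_m=\chi/m$ can be chosen $(\theta+(C+C_0+1)\omega/m)$-psh, and
$$\varphi\preceq\chi_m\preceq\psi,\qquad v(\chi_m)\geq v(\varphi)-2A(v)/m\quad\text{for all }v.$$
Put $\chi'_m=(1-\frac1m)\chi_m+\frac1m\psi$. It is $(\theta+O(1/m)\omega)$-psh, it satisfies $\varphi\preceq\chi'_m\preceq\psi$, and $v(\chi'_m)\to v(\varphi)$.

Fix $m$ and a polar component $E$ on a log resolution of $\chi'_m$.
If $v_E(\psi)=v_E(\varphi)$, then $v_E(\chi'_l)=v_E(\chi'_m)$ for all $l$.
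Otherwise $v_E(\chi'_m)<v_E(\varphi)$, so $v_E(\chi'_l)>v_E(\chi'_m)$ for large $l$.
Hence $\chi'_l\preceq\chi'_m$ for large $l$, and we take for $(\psi_j)$ a subsequence of $(\chi'_m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:exponent}}

After scaling we may assume $c_{z_0}(\varphi)=1$. By \eqref{eq:nec}, $A(v)\geq v(\varphi)$ for all $v$ at $z_0$.

Suppose that \eqref{eq:guan} fails for some $\psi$. Then $c_{z_0}(\psi)=1$, so there is a divisorial valuation $v$ at $z_0$ with $A(v)=v(\psi)\leq v(\varphi)$.

Conversely, suppose that $A(v)=v(\varphi)$, where $v$ is given by a divisor $E$. Fix $0<\delta<1/A(E)$.
On a small neighborhood $X$ of $z_0$, the function $\rho=(1-\delta)\varphi$ satisfies $\I(\rho)=\OO_X$ and $v_E(\rho)>A(E)-1$.
Proposition \ref{prop:contact}(1), with $d_1=A(E)$, gives a psh function $\psi\succeq\varphi$ with logarithmic poles and $v(\psi)\geq A(v)$.
After adding a constant we have $\psi\geq\varphi$ near $z_0$. By \eqref{eq:nec}, $c_{z_0}(\psi)\leq1$, so \eqref{eq:guan} fails.
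\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:toric}}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) holds for every weight.
Indeed, if $f\notin\I(\varphi)_x=\I(\varphi_1)_x$, then some divisorial $v$ at $x$ satisfies $v(f)+A(v)\leq v(\varphi_1)\leq v(\varphi)$.

\subsection{The log canonical case}

Assume (3), and take $E_i$, $d_i$ from Lemma \ref{lem:finite}(b).
Since $\varphi$ is log canonical, $v_{E_i}(\varphi)\leq A(E_i)$, and therefore $d_i=A(E_i)=v_{E_i}(\varphi)$.
Proposition \ref{prop:contact} applies with $\rho=(1-\delta)\varphi$ for small $\delta>0$.
By Lemma \ref{lem:finite}(b), the functions $\psi$ and $\psi_j$ that it provides have multiplier ideal $\I(\varphi)$.
Remark \ref{rem:max} gives (1) and the curvature statement.

If $c_x(\varphi)=1$, then $1\notin\I(\varphi)_x$ by the openness theorem \cite{Be}. Hence (3) implies (4).

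Assume (4), and let $W$ be the zero set of $\I(\varphi)$. Then $c_x(\varphi)=1$ on $W$.
By Lemma \ref{lem:finite}(a) with $f=1$, the set $W$ is the union of the images of the $E\in\mathcal E$ with $A(E)=v_E(\varphi)$.
By Baire's theorem, each irreducible component of $W$ is such an image.
Thus any $f$ in the right side of \eqref{D} vanishes on $(W,x)$.
By the Nullstellensatz and strong openness \cite{GZ}, $f^k\in\I((1+\delta)\varphi)_x$ for some $k\geq2$ and $0<\delta<1$.
H\"older's inequality applied to
$$|f|^2e^{-2\varphi}=\big(|f|^{2k}e^{-2(1+\delta)\varphi}\big)^{\frac1k}\big(e^{-2(1-\frac{\delta}{k-1})\varphi}\big)^{\frac{k-1}k}$$
shows that $f\in\I(\varphi)_x$. This proves (3).

\subsection{The case of surfaces}

Let $\pi:Y\to M$ be a composition of point blow-ups. Call an $\mathbb R$-divisor $D$ \emph{antinef} if $D\cdot E\leq0$ for every exceptional curve $E$.
For $D=\sum a_EE$ we write $\log|s_D|=\sum a_E\log|s_E|$, where the canonical sections $s_E$ are measured with smooth metrics.
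We use two facts.

(S1) If $u$ is quasi-psh on $M$ and $\Lambda$ is a finite set of curves on $Y$ containing the exceptional ones, then $D_\Lambda(u)=\sum_{E\in\Lambda}v_E(u)E$ is antinef.
For $u$ of type $\fa$, this holds because elements of $\fa$ give sections of $\OO_Y(-D_\Lambda(u))$ which do not vanish identically on a given exceptional curve. The general case follows from \eqref{eq:dem}.

(S2) If $D$ is an effective antinef $\QQ$-divisor, there is $\psi$ of rational type on $M$ with $\psi\circ\pi=\log|s_D|+O(1)$.
Indeed, when $pD$ is integral, $\OO_Y(-pD)$ is relatively generated by sections \cite[Theorem 12.1]{Li}.

Assume (3). Take $E_i$, $d_i$ from Lemma \ref{lem:finite}(b), and choose $Y$ and $\Lambda$ with all $E_i\in\Lambda$.
The antinef divisors supported on $\Lambda$ which are $\geq\sum d_iE_i$ form a rational polyhedron. It contains $D_\Lambda(\varphi)$ and is stable under coefficientwise minimum.
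The sum of the coefficients attains its minimum on this polyhedron at a rational point $D$, and then $D\leq D_\Lambda(\varphi)$.
The function $\psi$ given by (S2) satisfies $\psi\succeq\varphi$ and $v_{E_i}(\psi)\geq d_i$.
Lemma \ref{lem:finite}(b) and Remark \ref{rem:max} give (1).

The curvature statement follows by applying the next lemma repeatedly, starting from $\psi$, and then using Remark \ref{rem:max}.

\begin{Lemma}
Let $\varphi$ be $\theta$-psh on a compact K\"ahler surface $(M,\omega)$, with $\theta$ closed, and let $\psi\succeq\varphi$ have rational type.
For every $\varepsilon>0$ there is a $(\theta+\varepsilon\omega)$-psh function $\psi'$ of rational type with $\varphi\preceq\psi'\preceq\psi$.
\end{Lemma}

\begin{proof}
Choose $\pi:Y\to M$ with $\psi\circ\pi=\log|s_D|+O(1)$. The function $u=\varphi\circ\pi-\log|s_D|$ extends to a quasi-psh function on $Y$.
Let $Z$ be the union of the exceptional curves $E$ with $D\cdot E=0$, and let $\Sigma$ be a connected component of $Z$.

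If $u$ has positive Lelong number at a point of $\Sigma$, then $v_E(u)>0$ for all $E\subset\Sigma$.
To see this, let $\sigma$ be the blow-up of that point, and let $\Lambda$ also contain the components of $\sigma^*D$.
The effective divisor $G=D_\Lambda(\varphi)-\sigma^*D$ contains the new curve, and $G\cdot E\leq0$ for all $E\subset\sigma^{-1}(\Sigma)$ by (S1).
So any such $E$ which meets the support of $G$ lies in it, and we conclude by connectedness.

Since the exceptional intersection form is negative definite, there is an effective $\QQ$-divisor $F$ supported on $Z$ with $F\cdot E<0$ for all $E\subset Z$.
Write $F=F'+F''$, where $F''$ is the part on those components $\Sigma$ on which all Lelong numbers of $u$ vanish.
After replacing $F$ by a small multiple, $u\preceq\log|s_{F'}|$ and $-(D+F)$ is $\pi$-ample.
Hence there is a function $\phi=\log|s_{D+F}|+O(1)$ with $dd^c\phi\geq\omega_Y-C\pi^*\omega$, for some K\"ahler form $\omega_Y$.

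Let $t\in(0,1)$ be rational. Choose $u^{(k)}$ by Lemma \ref{lem:glue} on $(Y,\omega_Y)$, with $C_0/k\leq t$. Then
$$w=(1-t)(u^{(k)}+\log|s_D|)+t\phi$$
is $\pi^*((1-t)\theta+Ct\omega)$-psh. For small $t$ it is therefore $\pi^*(\theta+\varepsilon\omega)$-psh.

Let $\Sigma$ be a connected component of the support of $F''$. By Skoda's lemma, $u^{(k)}$ is bounded near $\Sigma$. So $w-\psi\circ\pi$ is bounded near the boundary of a small neighborhood $U$ of $\Sigma$.
On $U$ replace $w$ by
$$\max\{w,(\psi+C_1|z|^2)\circ\pi-C_2\}.$$
Here $z$ are coordinates at $\pi(\Sigma)$, the constant $C_1$ makes $\psi+C_1|z|^2$ $\theta$-psh, and $C_2$ is so large that nothing changes near $\partial U$.
After doing this for each such $\Sigma$, the function $w$ is still $\pi^*(\theta+\varepsilon\omega)$-psh, and
$$w=\log|s_D|+(1-t)u^{(k)}+t\log|s_{F'}|+O(1).$$
It descends to a $(\theta+\varepsilon\omega)$-psh function $\psi'$ with $\varphi\preceq\psi'\preceq\psi$.
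On a higher model, $\psi'$ becomes $\log|s_{D'}|+O(1)$ for an effective $\QQ$-divisor $D'$. By (S1) and (S2), $\psi'$ has rational type.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Toric weights}

We prove Corollary \ref{cor:toric}. The necessity of \eqref{D} was shown above.
If $\varphi$ is toric, the ideals $\I(k\varphi)$ are monomial, so the pairs $(Y_k,B_k)$ in Lemma \ref{lem:finite} can be chosen toric.
Every $E\in\mathcal E$ is then toric, and $v_E(z_1\cdots z_n)=A(E)$.
Assuming \eqref{D}, apply Proposition \ref{prop:contact}(1) to the $E_i$, $d_i$ of Lemma \ref{lem:finite}(b), with $\rho=(1-\delta)\log|z_1\cdots z_n|$ and $\delta$ small.
The ideal $\fa$ is monomial, so $\psi$ can be chosen psh and toric. The functions $\max\{\varphi,\psi-j\}$ are the required approximants.
\qed

\section{Proof of Theorem \ref{thm:counter}}

By Remark \ref{rem:extend}, it suffices to construct a suitable psh germ $\varphi\succeq K\log|z|$ at $o\in\CC^n$, where $n\geq3$.

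\subsection{A nef divisor}

For an integer $q\geq7$ put
$$b=\tfrac12(q-1)(q-2),\qquad d=b+q+n-2.$$
Take $q$ so large that $b/d>1-\varepsilon$. Give $z_3$ the weight $b$ and all other coordinates the weight $1$; degrees below are weighted degrees. Put
$$h_1=z_3-z_2^b,\qquad h_2=z_3-2z_1^b,\qquad h_3=z_1-z_2,$$
$$\alpha_i=\frac d{\deg h_i},\qquad\beta_1=\beta_2=\frac dq,\qquad\beta_3=\frac d{b+q-1}.$$
Then $\alpha_i,\beta_i\leq d$, and
\begin{equation}\label{eq:numbers}
\frac1{\alpha_i}+\frac1{\beta_i}+\frac{n-2}d=1,\qquad\beta_1+\beta_2+b\beta_3=d.
\end{equation}

Let $Y_0\to\CC^n$ be the weighted blow-up, with exceptional divisor $E_0$.
For $i=1,2,3$, the coordinate plane $\Pi_i=\{z_i=z_4=\dots=z_n=0\}$ defines a curve $L_i\subset E_0$.
The polynomial $h_i$ vanishes at exactly one point $p_i$ of $L_i$. In the first three homogeneous coordinates,
$$p_1=[0:1:1],\qquad p_2=[1:0:2],\qquad p_3=[1:1:0].$$
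Note that $p_j\notin L_i$ for $j\neq i$. The variety $Y_0$ is smooth at $p_i$, with coordinates
$$t,\qquad s=z_i/t^{\deg z_i},\qquad\eta=h_i/t^{\deg h_i},\qquad\zeta_j=z_j/t\quad(j\geq4),$$
where $t=z_2$ if $i=1$, and $t=z_1$ if $i=2,3$. In these coordinates $E_0=\{t=0\}$.

Let $r$ be a common denominator of the $\alpha_i,\beta_i$. Let $\mathfrak c\subset\OO_{Y_0}$ be the ideal which equals $(t^{rd},s^{r\beta_i},\eta^{r\alpha_i},\zeta_4^{rd},\dots,\zeta_n^{rd})$ at $p_i$ and is trivial elsewhere.
Take a log resolution $\nu:Y\to Y_0$ of $(Y_0,E_0)$ and $\mathfrak c$ which is an isomorphism outside $E_0$. Let $\pi:Y\to\CC^n$ be the composition.
Write $\mathfrak c\OO_Y=\OO_Y(-rC)$, and put
$$D=d\,\nu^*E_0+C.$$

\begin{Lemma}\label{lem:nef}
The divisor $-D$ is $\pi$-nef.
\end{Lemma}

\begin{proof}
Let $\gamma\subset Y$ be an irreducible compact curve. If $\nu$ contracts $\gamma$, then $-D\cdot\gamma=-C\cdot\gamma\geq0$.
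Otherwise $\gamma_0=\nu(\gamma)$ is a curve in $E_0$. We choose a formal product $h$ of degree $d$ as follows.
If $\gamma_0\not\subset\{z_j=0\}$ for some $j\geq4$, take $h=z_j^d$.
If $\gamma_0\not\subset\{z_1z_2z_3=0\}$, take $h=z_1^{\beta_1}z_2^{\beta_2}z_3^{\beta_3}$.
In the remaining case $\gamma_0=L_i$ for some $i$, and we take $h=h_i^{\alpha_i}$.

Let $H$ be the strict transform of $\operatorname{div}h$ on $Y_0$. Then $H\sim_\QQ-dE_0$, so $-D\sim_\QQ\nu^*H-C$.
By the definition of $\mathfrak c$, the divisor $\nu^*H-C$ is effective over a neighborhood of $\gamma_0$. Its support does not contain $\gamma$. Hence $-D\cdot\gamma\geq0$.
\end{proof}

\subsection{The weight}

Let $F\geq0$ be an exceptional divisor with $-F$ $\pi$-ample.
By Lemma \ref{lem:nef}, $-(D+F/k)$ is $\pi$-ample for every $k\geq1$.
Generators of a multiple of it give a psh function $\phi_k$ on the unit ball, with $e^{\phi_k}$ continuous and $\phi_k\circ\pi=\log|s_{D+F/k}|+O(1)$.
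Subtract constants so that $\phi_k\circ\pi\leq\log|s_D|-k$, and put
$$\varphi=\sup_k\phi_k.$$
Since $e^{\phi_k}\to0$ uniformly, $e^\varphi$ is continuous and $\varphi$ is psh. Moreover
\begin{equation}\label{eq:sandwich}
\log|s_{D+F/k}|\preceq\varphi\circ\pi\preceq\log|s_D|\qquad(k\geq1).
\end{equation}
In particular $\varphi\succeq K\log|z|$ for some $K$, and $v(\varphi)=v(D)=d\,v(E_0)+v(C)$ for all $v$.

The weight $\varphi$ satisfies \eqref{D}. Indeed, the strict inequalities $v_E(f)+A(E)>v_E(D)$, for the exceptional components $E$ of $\pi$, remain true for $D+F/k$ when $k$ is large. By \eqref{eq:sandwich} they imply $f\in\I(\varphi)_o$.

Let $A_0$ denote the log discrepancy over $Y_0$, so that $A(v)=A_0(v)+(b+n-2)v(E_0)$.
The toric pair $(Y_0,E_0)$ is purely log terminal. Thus $A_0(v)>0$ and $A_0(v)\geq v(E_0)$, with equality only for $v_0:=v_{E_0}$.
If $v(C)>0$, then $v$ is centered at some $p_i$, and
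$$v(C)=\min\{d\,v(t),\ \beta_iv(s),\ \alpha_iv(\eta),\ d\,v(\zeta_4),\dots,d\,v(\zeta_n)\}.$$
In that case \eqref{eq:numbers} gives
\begin{equation}\label{eq:A0}
A_0(v)\geq v(t)+v(s)+v(\eta)+\sum v(\zeta_j)\geq v(E_0)+(1-\tfrac1d)v(C)\geq v(C).
\end{equation}
Here $A_0(v)=v(C)$ holds exactly when $v$ is proportional to the monomial valuation $v_i$ at $p_i$ with
$$v_i(t)=v_i(\zeta_j)=1/d,\qquad v_i(s)=1/\beta_i,\qquad v_i(\eta)=1/\alpha_i.$$
It follows that $A(v)\geq v(C)+b\,v(E_0)\geq\frac bd\,v(D)$ for all $v$.
By \eqref{eq:sandwich}, $c_o(\varphi)\geq b/d>1-\varepsilon$.
Note also that $v_0(\varphi)=d$, and $v_i(\varphi)=2$ for $i=1,2,3$.

\subsection{Equisingular majorants}

We argue by contradiction. Let $\psi\geq\varphi$ be of the form \eqref{eq:real}, with $\I(\psi)_o=\I(\varphi)_o$.

\begin{Lemma}\label{lem:forced}
We have $v_i(\psi)=v_i(\varphi)$ for $i=0,1,2,3$.
\end{Lemma}

\begin{proof}
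For a homogeneous polynomial $f$, with strict transform $\tilde f$ on $Y_0$, we have
$$\delta_f(v):=v(f)+A(v)-v(\varphi)=A_0(v)+(\deg f-q)v(E_0)+v(\tilde f)-v(C).$$
Consider
\begin{gather*}
f_0=z_1^{q-5}z_2^2(z_1-z_2)^2,\\
f_1=z_2^{q-1}(z_1-z_2),\qquad f_2=z_1^{q-1}(z_1-z_2),\qquad f_3=z_1^{q-1}z_2.
\end{gather*}
We claim that $\delta_{f_i}(v)\geq0$, with equality exactly when $v$ is proportional to $v_i$.
For $i\geq1$ this follows from \eqref{eq:A0}, because $\deg f_i=q$ and $\tilde f_i$ passes through the two points $p_j$ with $j\neq i$ but not through $p_i$.
For $i=0$ we have $\deg f_0=q-1$. If $v(C)>0$, then $v(\tilde f_0)\geq2v(C)/d$, so $\delta_{f_0}(v)\geq v(C)/d>0$ by \eqref{eq:A0}.
If $v(C)=0$, then $\delta_{f_0}(v)\geq A_0(v)-v(E_0)$, which is positive for $v\neq v_0$. Finally $\delta_{f_0}(v_0)=0$. This proves the claim.

By \eqref{eq:nec}, $f_i\notin\I(\varphi)_o=\I(\psi)_o$.
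Take a log resolution of $f_i$ and the $g_j$ which dominates $Y$. On it choose a point over $o$ near which the pullback of $|f_i|^2e^{-2\psi}dV$ is not integrable.
In adapted coordinates $y_l$ put $\xi_l=-\log|y_l|$.
Then $\psi=-\lambda(\xi)+O(1)$, where $\lambda$ is a minimum of linear forms. The integral is comparable to $\int_{\xi\geq0}e^{-2(\sum a_l\xi_l-\lambda(\xi))}d\xi$, where $a_l-1$ is the order along $\{y_l=0\}$ of $f_i$ times the Jacobian.
Since it diverges, $\sum a_l\xi_l\leq\lambda(\xi)$ for some nonzero $\xi\geq0$.

Let $b_l$ be the coefficient of $\{y_l=0\}$ in the pullback of $D$. From $\psi\geq\varphi$ and \eqref{eq:sandwich} we get $\lambda(\xi)\leq\sum b_l\xi_l$.
By the claim $a_l\geq b_l$, with equality only if $\{y_l=0\}$ defines a multiple of $v_i$.
So $\xi$ has a single nonzero entry, it corresponds to $v_i$, and $\lambda(\xi)=\sum b_l\xi_l$. This says that $v_i(\psi)=v_i(\varphi)$.
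\end{proof}

Let $v'$ be the monomial valuation on $\CC^n$ with weights $(1,2,b+1,2,\dots,2)$.
It comes from blowing up the point $[1:0:\dots:0]\in E_0$, which is none of the $p_i$. Hence $v'(\psi)\leq v'(\varphi)=d$.
So one of the sums in \eqref{eq:real}, say $\sum c_j\log|g_j|$ with all $c_j>0$, satisfies $\sum c_jv'(g_j)\leq d$.
By Lemma \ref{lem:forced} it also satisfies
\begin{equation}\label{eq:lower}
\sum c_jv_0(g_j)\geq d,\qquad\sum c_jv_i(g_j)\geq2\quad(i=1,2,3).
\end{equation}
Let $P_j$ be the homogeneous part of $g_j$ of lowest degree $N_j=v_0(g_j)$.
Since $v'\geq v_0$, we get $\sum c_jN_j=d$ and $v'(g_j)=N_j$. The latter means that each $P_j$ contains the monomial $z_1^{N_j}$.

Suppose that for some $i\in\{1,2,3\}$ no $P_j$ vanishes identically on $\Pi_i$. Let $m_j$ be the multiplicity of the factor $h_i$ in $P_j|_{\Pi_i}$.
The expansion of $g_j$ at $p_i$ contains the monomial $t^{N_j}\eta^{m_j}$, so
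$$v_i(g_j)\leq\frac{N_j+m_j\deg h_i}d\leq\frac{2N_j}d.$$
By \eqref{eq:lower} and $\sum c_jN_j=d$, equality holds for every $j$. Thus each $P_j|_{\Pi_i}$ is a nonzero constant times a power of $h_i$.

This applies to $i=2,3$, because $\Pi_2$ and $\Pi_3$ contain the $z_1$-axis. The case $i=3$ shows that each $P_j$ contains $z_2^{N_j}$, so it also applies to $i=1$.
Choose $j$ with $N=N_j>0$, and let $\kappa_1,\kappa_2,\kappa_3$ be the coefficients of $z_1^N,z_2^N,z_3^{N/b}$ in $P_j$.
Restricting to $\Pi_3$, $\Pi_1$ and $\Pi_2$ in turn, we obtain
$$|\kappa_1|=|\kappa_2|,\qquad|\kappa_2|=|\kappa_3|,\qquad|\kappa_1|=2^{N/b}|\kappa_3|.$$
This contradicts $\kappa_1\neq0$, and Theorem \ref{thm:counter} follows.
\qed

\section{Proof of Theorem \ref{thm:real}}

Let $D$ be the integral part of the divisorial part in Siu's decomposition of $dd^c\varphi$.
Adding $\log|s_D|$ to a weight multiplies its multiplier ideal by $\OO(-D)$, and preserves real logarithmic poles.
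So we may replace $\varphi$ by $\varphi-\log|s_D|$, and assume that its generic Lelong numbers along all curves are less than $1$.
By Skoda's lemma, $\I(\varphi)$ then has finitely many zeros.
By Remarks \ref{rem:max} and \ref{rem:extend}, it suffices to find at each zero $o$ a psh germ $\psi$ with real logarithmic poles such that $\psi\succeq\varphi$, $\psi\succeq K\log|z|$ for some $K$, and $\I(\psi)_o=\I(\varphi)_o$. One then adds the extensions of these germs.

Let $\mathcal V$ be the valuative tree at $o$, with skewness $\alpha$ and infimum $\wedge$.
We use the following results of Favre and Jonsson \cite{FJ1,FJ2}, in which $v,s\in\mathcal V$ are quasimonomial.

(i) There is a finite positive measure $\sigma$ on $\mathcal V$ with $v(\varphi)=\int\alpha(v\wedge w)\,d\sigma(w)$ for all $v$.

(ii) For each $s$ there is an irreducible $g_s\in\OO_o$ such that the function
$$G_s=\max\{(\operatorname{ord}_og_s)^{-1}\log|g_s|,\ \alpha(s)\log|z|\}$$
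satisfies $v(G_s)=\alpha(v\wedge s)$ for all $v$.

(iii) For a psh germ $u$, we have $f\in\I(u)_o$ if and only if $v(f)+A(v)>v(u)$ holds for all quasimonomial $v\in\mathcal V$ and for the orders of vanishing along all irreducible curve germs at $o$.

For $u=\varphi$ the conditions along curves in (iii) are automatic. Since $\OO_o/\I(\varphi)_o$ has finite length, a finite set $S$ of quasimonomial valuations suffices to define $\I(\varphi)_o$.
Enlarge $S$ so that it contains the root and is stable under $\wedge$.

For $w\in\mathcal V$ put $w'=\max_{s\in S}(w\wedge s)$. It lies in a segment $[s_0,s_1]$, with $s_0\leq s_1$ in $S$, whose interior contains no point of $S$.
Write $\alpha(w')=(1-t)\alpha(s_0)+t\alpha(s_1)$ with $t\in[0,1]$. Then
$$\alpha(v\wedge w)\geq\alpha(v\wedge w')=\min\{\alpha(v\wedge s_1),\alpha(w')\}\geq(1-t)\alpha(v\wedge s_0)+t\alpha(v\wedge s_1),$$
with equality throughout if $v\in S$.
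Integrating against $\sigma$, we obtain $a_s\geq0$ such that $\psi=\sum_{s\in S}a_sG_s$ satisfies $v(\psi)\leq v(\varphi)$ for all quasimonomial $v$, with equality on $S$.
The function $\psi$ has real logarithmic poles, and $\psi\succeq K\log|z|$ for some $K$. By (iii), $\I(\psi)_o\subset\I(\varphi)_o$.

It remains to show $\varphi\preceq\psi$. Take a log resolution $\pi$ of the $g_s$ and the maximal ideal, and adapted coordinates $(y_1,y_2)$ at a point of $\pi^{-1}(o)$, defined near the closed unit bidisc.
Let $v_\xi$ be the monomial valuation with weights $\xi_l=-\log|y_l|>0$. Then $\psi\circ\pi(y)=-v_\xi(\psi)+O(1)$.
The supremum of $\varphi\circ\pi$ on the bidisc with radii $e^{-T\xi_1},e^{-T\xi_2}$ is convex in $T\geq0$, with slope $-v_\xi(\varphi)$ at infinity.
Comparing $T=1$ with $T=0$ gives
$$\varphi\circ\pi(y)\leq-v_\xi(\varphi)+O(1)\leq\psi\circ\pi(y)+O(1).$$
Since $\pi^{-1}(o)$ is compact, $\varphi\preceq\psi$ near $o$. This proves Theorem \ref{thm:real}.
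\qed

\end{document}
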